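\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs for the Rate Regions of a Class of Broadcast Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the discrete memoryless broadcast interference channel (DM-BIC) of Liu and Erkip, in which a point-to-point link disturbs one of two broadcast receivers. A short proof of their general achievable rate region $\mathcal{R}$ is given. No message is split. Instead, each codeword picks its cloud center at random from a pool, and the broadcast encoder looks for two compatible codewords that picked the same center. All code sizes are explicit, so the proof needs neither Fourier--Motzkin elimination nor a later removal of extra constraints. It uses only type counting and the inequalities of Chebyshev and Hoeffding. Their equivalence theorem for less noisy DM-BICs is also proved, by a random erasure of one auxiliary variable in place of an enumeration of extreme points.
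\end{abstract}

\section{Introduction}
Broadcasting and interference occur together whenever a cell with several users operates next to another transmitter. The classical inner bounds for the two effects taken separately are those of Marton \cite{Marton} and of Han and Kobayashi \cite{Han}. Liu and Erkip \cite{LE12,LE} combined them for the broadcast interference channel. Their main theorem \cite[Theorem 1]{LE} gives an achievable region $\mathcal{R}$ with eight inequalities, which underlies the other inner bounds of their paper.

To our knowledge, the only proof of this theorem in the literature is theirs. It has three stages. A code with three split messages is analyzed, giving nine inequalities with five auxiliary rates. These rates are removed by Fourier--Motzkin elimination, a long computation that \cite{LE} does not print. The outcome is not yet $\mathcal{R}$, since it has two further inequalities and a restriction on the input distribution. Each of these is then removed by passing to another distribution, in the manner of \cite{CMG}.

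Other proofs are known for the two constituent bounds. Closest to ours is that of Kolte, \"Ozg\"ur and Permuter \cite{Kolte}, who obtain the Han--Kobayashi region with auxiliary codewords that carry no message. Their proof ends with an elimination. For broadcast channels, Bracher and Wigger \cite{BW} bin the cloud centers in place of splitting rates; binned centers also appear in \cite{Rini}. Marton's bound has further been derived by random binning \cite{YAG}, by one-shot covering \cite{LCV} and by Poisson matching \cite{LA}, each time through a system with auxiliary rates. We take the idea of message-free centers from \cite{Kolte,BW}, the second-moment analysis of the encoder from El Gamal and van der Meulen \cite{EGvdM}, and nonunique decoding of the interference from \cite{CMG}. Writing the resulting constraint as a minimum follows \cite{BEK}.

In this paper, we let each codeword choose its cloud center at random. A cloud may then be empty, and this is why the three extra constraints never arise. The eight inequalities become a single condition, namely that two lists are long enough to contain a matching pair. One random coding argument thus proves the whole theorem, and the second and third stages above disappear. Because the codewords have fixed composition, the matches are pairwise independent, and no covering or packing lemma has to be quoted.

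We next prove the equivalence theorem \cite[Theorem 2]{LE}, which says that under either of two less noisy conditions the broadcast transmitter needs only superposition. The proof in \cite{LE} lists the dominant extreme points of four polytopes and compares them case by case. We use the standard device of erasing an auxiliary variable at random. The converse theorems and the Gaussian results of \cite{LE} are not treated here.

Section II describes the channel. Section III proves the main theorem, Section IV proves the equivalence theorem, and Section V concludes.

\emph{Notation}: All alphabets are finite, logarithms are binary, and $[x]^+=\max\{x,0\}$. The joint type of a tuple of sequences is its empirical distribution.

\section{Channel Model}
A DM-BIC is a memoryless channel with law $p(y_1|x_1)p(y_2|x_1,x_2)p(y_3|x_2)$.

\begin{definition}
In an $(M_1,M_2,M_3,n)$ code, the messages $W_j$, $j=1,2,3$, are independent and uniform on $\{1,\dots,M_j\}$. Transmitter 1 maps $(W_1,W_2)$ to $X_1^n$, transmitter 2 maps $W_3$ to $X_2^n$, and receiver $j$ estimates $W_j$ from $Y_j^n$.
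\end{definition}

A triple $(R_1,R_2,R_3)$ is \emph{achievable} if there are codes with $\frac1n\log M_j\to R_j$ for which the probability of any wrong estimate tends to zero. By a diagonal argument, a limit of achievable triples is achievable.

\section{The Achievable Rate Region of a General DM-BIC}
\begin{theorem}[{\cite[Theorem 1]{LE}}]
\label{main}
Let $P$ be a distribution under which $(U_1,V_1,V_2)$ and $(U_2,X_2)$ are conditionally independent given $Q$, and let $X_1=f(U_1,V_1,V_2)$. Let $\mathcal{R}_P$ consist of the non-negative triples with
\begin{align}
R_1&\leq I(V_1;Y_1|Q)\label{i1}\\
R_2&\leq I(V_2;Y_2|U_2,Q)\label{i2}\\
R_3&\leq I(X_2;Y_3|Q)\label{i3}\\
R_1+R_2&\leq I(V_1;Y_1|U_1,Q)+I(V_2;Y_2|U_2,Q)-\mu\label{i4}\\
R_1+R_2&\leq I(V_1;Y_1|Q)+I(V_2;Y_2|U_1,U_2,Q)-\mu\label{i5}\\
R_2+R_3&\leq I(V_2,U_2;Y_2|Q)+J\label{i6}\\
R_1+R_2+R_3&\leq I(V_1;Y_1|U_1,Q)+I(V_2,U_2;Y_2|Q)+J-\mu\label{i7}\\
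R_1+R_2+R_3&\leq I(V_1;Y_1|Q)+I(V_2,U_2;Y_2|U_1,Q)+J-\mu,\label{i8}
\end{align}
where $\mu=I(V_1;V_2|U_1,Q)$ and $J=I(X_2;Y_3|U_2,Q)$. Then the union $\mathcal{R}$ of the sets $\mathcal{R}_P$ over all such $P$ and $f$ is achievable.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Fix $P$, $f$ and $(R_1,R_2,R_3)\in\mathcal{R}_P$. Every entropy and mutual information in this proof is conditioned on $Q$, which we omit from the notation.

\textit{Choice of parameters}:
Put $\tau=[R_3-J]^+$ and
\begin{align*}
A_1&=I(U_1,V_1;Y_1), & A_2&=\min\{I(U_1,V_2;Y_2|U_2),\ I(U_1,V_2,U_2;Y_2)-\tau\},\\
a_1&=I(V_1;Y_1|U_1), & a_2&=\min\{I(V_2;Y_2|U_1,U_2),\ I(V_2,U_2;Y_2|U_1)-\tau\}.
\end{align*}
Put also $A_3=R_3$ and $\rho=\max\{A_1-a_1,A_2-a_2\}\geq0$. When $\tau=0$, each minimum equals its first term. So in all cases \eqref{i2} and \eqref{i6} give $R_2\leq A_2$, while \eqref{i4} and \eqref{i7} give $R_1+R_2+\mu\leq a_1+A_2$, and \eqref{i5} and \eqref{i8} give $R_1+R_2+\mu\leq A_1+a_2$. Together with \eqref{i1}, this says
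\begin{equation}
\label{slack}
A_1-R_1\geq0,\qquad A_2-R_2\geq0,\qquad (A_1-R_1)+(A_2-R_2)\geq\rho+\mu.
\end{equation}
Fix $\eta>0$. We use $M_j=\lceil2^{n(R_j-2\eta)}\rceil$ messages for receiver $j$. The list sizes are $L_j=\lceil2^{n(A_j-R_j+\eta)}\rceil$ for $j=1,2$, and $L_3=1$.

\textit{Types}:
Choose joint types $P_n\to P$ for $(Q,U_1,V_1,V_2,U_2,X_2)$, and fix a sequence $q^n$ whose type is the $Q$-marginal of $P_n$. Call a tuple of sequences \emph{exact} if its joint type with $q^n$ is the corresponding marginal of $P_n$. Call it \emph{typical} if that type is within total variation $\epsilon$ of the corresponding distribution under $P$ and the channel. For tuples of variables $S$ and $G$, with $G$ possibly empty, type counting \cite[Ch.~2]{CK} and continuity of entropy give the following.
\begin{itemize}
\item[(a)] If $g^n$ is exact, the number of $s^n$ with $(s^n,g^n)$ exact does not depend on $g^n$ and equals $2^{nH(S|G)+o(n)}$.
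\item[(b)] For any $g^n$, at most $2^{n(H(S|G)+\delta)+o(n)}$ sequences $s^n$ make $(s^n,g^n)$ typical, where $\delta\to0$ as $\epsilon\to0$.
\end{itemize}
Take $\epsilon$ so small that $\delta<\eta$.

\textit{Codebook generation}:
Draw $\lceil2^{n\rho}\rceil$ centers $u_1^n(c)$ and $\lceil2^{n\tau}\rceil$ centers $u_2^n(k)$, independently and uniformly among the exact sequences. Given the centers, each message for receiver $j$ gets a list of $L_j$ \emph{entries}, all drawn independently. For $j=1,2$, an entry is a uniform \emph{label} $c$ together with a \emph{satellite} $v_j^n$, uniform subject to $(u_1^n(c),v_j^n)$ being exact. For $j=3$, it is a uniform label $k$ together with a satellite $x_2^n$, uniform subject to $(u_2^n(k),x_2^n)$ being exact.

\textit{Encoding}:
Entries $(c,v_1^n)$ and $(c',v_2^n)$ \emph{match} if $c=c'$ and $(u_1^n(c),v_1^n,v_2^n)$ is exact. Transmitter 1 takes the first pair of positions in the lists of $W_1$ and $W_2$ whose entries match, and sends $f$ applied letter by letter to this triple. If there is no match, it sends a fixed word. Transmitter 2 sends the satellite of $W_3$.

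\textit{Decoding}:
An entry \emph{passes} at receiver 1, 2 or 3, respectively, if
\[
(u_1^n(c),v_1^n,y_1^n),\qquad (u_1^n(c),v_2^n,u_2^n(k),y_2^n)\ \text{for some }k,\qquad (u_2^n(k),x_2^n,y_3^n)
\]
is typical. Each receiver outputs the first message whose list has a passing entry, or message 1 if there is none.

\textit{Analysis of error probability}:
Fix the three messages. We show that each of the following holds with probability tending to one.

\emph{1) There is a match.}
Condition on the centers. Given an entry of one of the two lists, an entry of the other matches it with probability
\[
p=2^{-n(\rho+\mu)+o(n)}.
\]
Indeed, the labels agree with probability $1/\lceil2^{n\rho}\rceil$, and then by (a) the triple is exact with probability $2^{-n\mu+o(n)}$. Also by (a), this conditional probability does not depend on the given entry, so it equals the unconditional probability of a match. Two different pairs share at most one entry. Hence the $L_1L_2$ match events are pairwise independent. By Chebyshev's inequality and \eqref{slack}, the probability of no match is at most $1/(L_1L_2p)\leq2^{-2n\eta+o(n)}$.

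From now on, condition on there being a match. The \emph{transmission} consists of the two labels used, their two centers, the three satellites used, and the three channel outputs.

\emph{2) The transmitted entries pass.}
Fix the exact triple used by transmitter 1. Suppose first that $(u_2^n,x_2^n)$ were drawn letter by letter from $P_n(u_2,x_2|q)$. The $n$ coordinates of the transmission would then be independent, and by the factorization of $P$ their expected joint type would tend to the law given by $P$ and the channel. By Hoeffding's inequality, they would be atypical with exponentially small probability. The true law is obtained by conditioning on $(u_2^n,x_2^n)$ being exact. By (a) this event has probability $2^{-o(n)}$, so the bound stays exponentially small.

\emph{3) No entry of a wrong message passes.}
Condition on the transmission. The unused centers are still independent and uniform. To see this, apply a permutation of the coordinates that fixes $q^n$ to one unused center and to all its satellites. This preserves the law of the code, the set of matching pairs, and hence the transmission. Such permutations act transitively on the exact sequences, and they may be chosen separately for each unused center, which proves the claim. Moreover, given the centers, the lists of the wrong messages are independent of the transmission.

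Consider one entry of a wrong message and, at receiver 2, one value of $k$. Split into the cases of Table \ref{tab}. In each case the tested tuple has a part $g^n$ that belongs to the transmission and a fresh part $s^n$. By the preceding paragraph and (a), $s^n$ is uniform on a set of size $2^{nh+o(n)}$. By (b), the tuple is typical with probability at most
\[
2^{-n(h-H(S|G)-\delta)+o(n)}.
\]
By the factorization of $P$, the difference $h-H(S|G)$ is the mutual information in the last column of the table. That column also accounts for two factors. The entry carries the used label with probability at most $2^{-n\rho}$, or $2^{-n\tau}$ at receiver 3. Receiver 2 tries at most $2^{n\tau}$ unused values of $k$. Each row therefore contributes at most $2^{-n(E-\delta)+o(n)}$ to the probability that the entry passes.

\begin{table}[htb]
\caption{The ways in which an entry of a wrong message can pass}
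\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ll|lll|l}
Receiver & Entry's label & Tried $k$ & $S$ & $G$ & $h$ & Exponent $E$\\ \hline
1 & unused & & $U_1,V_1$ & $Y_1$ & $H(U_1,V_1)$ & $I(U_1,V_1;Y_1)$\\
1 & used & & $V_1$ & $U_1,Y_1$ & $H(V_1|U_1)$ & $I(V_1;Y_1|U_1)+\rho$\\ \hline
2 & unused & used & $U_1,V_2$ & $U_2,Y_2$ & $H(U_1,V_2)$ & $I(U_1,V_2;Y_2|U_2)$\\
2 & unused & unused & $U_1,V_2,U_2$ & $Y_2$ & $H(U_1,V_2)+H(U_2)$ & $I(U_1,V_2,U_2;Y_2)-\tau$\\
2 & used & used & $V_2$ & $U_1,U_2,Y_2$ & $H(V_2|U_1)$ & $I(V_2;Y_2|U_1,U_2)+\rho$\\
2 & used & unused & $V_2,U_2$ & $U_1,Y_2$ & $H(V_2|U_1)+H(U_2)$ & $I(V_2,U_2;Y_2|U_1)-\tau+\rho$\\ \hline
3 & unused & & $U_2,X_2$ & $Y_3$ & $H(U_2,X_2)$ & $I(X_2;Y_3)$\\
3 & used & & $X_2$ & $U_2,Y_3$ & $H(X_2|U_2)$ & $I(X_2;Y_3|U_2)+\tau$
\end{tabular}
\end{table}

Every row for receiver $j$ has $E\geq A_j$. For $j=1,2$ this follows from the definitions of $A_j$ and $a_j$ and from $a_j+\rho\geq A_j$. For $j=3$ it follows from \eqref{i3} and the definition of $\tau$. The wrong messages for receiver $j$ have $(M_j-1)L_j\leq2\cdot2^{n(A_j-\eta)}$ entries in all. So the probability that any of them passes is at most $2^{-n(\eta-\delta)+o(n)}$, which tends to zero.

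The error probability averaged over the code thus tends to zero, and so does that of some sequence of fixed codes. Their rates tend to $[R_j-2\eta]^+$. Letting $\eta\to0$ completes the proof.\hfill\IEEEQED

\begin{remark}
The three extra constraints in \cite[Lemma 1]{LE} amount to $a_2\geq0$ and $a_1+a_2\geq\mu$. They arise because there the messages determine the cloud, so a typical cloud must hold a compatible pair of satellites. Here the encoder needs only one good cloud, and most clouds may be empty. In particular, every point of $\mathcal{R}_P$ is reached with codes built from $P$ itself.
\end{remark}

\section{Equivalence of Rate Regions under Partial-Order Broadcast Conditions}
The following conditions and regions are those of \cite{LE}.

\begin{definition}
Write $Y_1\prec_oY_2$ (\emph{interference-oblivious less noisy}) if $I(U_1;Y_1)\leq I(U_1;Y_2)$ for every $p(u_1,x_1)p(x_2)$. Write $Y_1\succ_cY_2$ (\emph{interference-cognizant less noisy}) if $I(U_1;Y_1)\geq I(U_1;Y_2|X_2)$ for every such distribution.
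\end{definition}

In this section $Q$ is constant and $P=p(u_1,x_1)p(u_2,x_2)$. Put
\[
m=I(U_1;Y_1),\qquad m'=I(U_1;Y_2),\qquad m''=I(U_1;Y_2|U_2).
\]
By independence, $m'\leq m''=I(U_1;Y_2,U_2)\leq I(U_1;Y_2,U_2,X_2)=I(U_1;Y_2|X_2)$. Hence
\begin{equation}
\label{order}
m\leq m'\leq m''\ \text{ if }Y_1\prec_oY_2,\qquad\quad m'\leq m''\leq m\ \text{ if }Y_1\succ_cY_2.
\end{equation}
Each of the next four sets consists of the non-negative triples that satisfy $R_3\leq I(X_2;Y_3)$ and the listed inequalities:
\begin{align*}
\mathcal{R}_{1,P}:\quad&R_1\leq m,\qquad R_1+R_2\leq m+I(X_1;Y_2|U_1,U_2),\\
&R_1+R_2+R_3\leq m+I(X_1,U_2;Y_2|U_1)+J;\\
\mathcal{R}_{(1),P}:\quad&R_1\leq m,\qquad R_2\leq I(X_1;Y_2|U_1,U_2),\qquad R_2+R_3\leq I(X_1,U_2;Y_2|U_1)+J;\\
\mathcal{R}_{2,P}:\quad&R_2\leq m'',\qquad R_1+R_2\leq I(X_1;Y_1|U_1)+m'',\qquad R_2+R_3\leq I(U_1,U_2;Y_2)+J,\\
&R_1+R_2+R_3\leq I(X_1;Y_1|U_1)+I(U_1,U_2;Y_2)+J;\\
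\mathcal{R}_{(2),P}:\quad&R_1\leq I(X_1;Y_1|U_1),\qquad R_2\leq m'',\qquad R_2+R_3\leq I(U_1,U_2;Y_2)+J.
\end{align*}
Their unions over $P$ are denoted by $\mathcal{R}_i$ and $\mathcal{R}_{(i)}$, $i=1,2$.

\begin{corollary}[{\cite[Corollaries 1 and 2]{LE}}]
$\mathcal{R}_1$ is achievable if $Y_1\prec_oY_2$, and $\mathcal{R}_2$ is achievable if $Y_1\succ_cY_2$.
\end{corollary}

\begin{IEEEproof}
In Theorem \ref{main} take $(V_1,V_2)=(U_1,X_1)$ for $i=1$ and $(V_1,V_2)=(X_1,U_1)$ for $i=2$. In both cases the right side of \eqref{i5} minus that of \eqref{i4} is $m-m''$, and the right side of \eqref{i8} minus that of \eqref{i7} is $m-m'$. By \eqref{order}, the inequalities \eqref{i2}, \eqref{i4}, \eqref{i6}, \eqref{i7} are redundant for $i=1$, and \eqref{i1}, \eqref{i5}, \eqref{i8} are redundant for $i=2$. The remaining ones define $\mathcal{R}_{i,P}$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem 2]{LE}}]
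\label{equi}
If $Y_1\prec_oY_2$, then $\mathcal{R}_1=\mathcal{R}_{(1)}$. If $Y_1\succ_cY_2$, then $\mathcal{R}_2=\mathcal{R}_{(2)}$.
\end{theorem}

\subsection{Proof of Theorem \ref{equi}}
Adding inequalities shows that $\mathcal{R}_{(i),P}\subseteq\mathcal{R}_{i,P}$. For the other direction, let $P^t$ be obtained from $P$ by replacing $U_1$ with a new symbol with probability $t$, independently of everything else. This keeps the product form. Each right side under $P^t$ equals $1-t$ times its value under $P$, plus $t$ times its value with $U_1$ constant. By the chain rule, passing from $P$ to $P^t$ therefore changes the bounds on $(R_1,\ R_2,\ R_2+R_3)$ by
\begin{equation}
\label{shift}
t\,(-m,\ m'',\ m')\ \text{ in }\mathcal{R}_{(1),P},\qquad\quad t\,(m,\ -m'',\ -m'')\ \text{ in }\mathcal{R}_{(2),P}.
\end{equation}
The bound on $R_3$ is unchanged.

Take a point of $\mathcal{R}_{1,P}$ and put $d=m-R_1\in[0,m]$. The point satisfies the bounds of $\mathcal{R}_{(1),P}$ changed by $(-d,d,d)$. Choose $t\in[0,1]$ with $tm=d$. By \eqref{order} and \eqref{shift}, the point lies in $\mathcal{R}_{(1),P^t}$.

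Take a point of $\mathcal{R}_{2,P}$ and put $d=[R_1-I(X_1;Y_1|U_1)]^+\in[0,m'']$. The point satisfies the bounds of $\mathcal{R}_{(2),P}$ changed by $(d,-d,-d)$. Choose $t\in[0,1]$ with $tm''=d$. By \eqref{order} and \eqref{shift}, the point lies in $\mathcal{R}_{(2),P^t}$.\hfill\IEEEQED

\begin{remark}
This argument proves equality of the unions themselves. A comparison of extreme points also requires the unions to be convex. That is the role of \cite[Proposition 3]{LE}, whose proof absorbs $Q$ into both $U_1$ and $U_2$ and so loses their independence. The Appendix shows that convexity can in fact fail.
\end{remark}

\section{Conclusion}
We have proved the Liu--Erkip inner bound with one random code whose sizes are read off from the target rates. Random assignment of codewords to cloud centers replaces message splitting, the elimination of auxiliary rates and the changes of input distribution. A single erasure then gives the equivalence of the regions under both less noisy conditions.

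\appendices
\section{An Example with a Nonconvex Region}
This example is not used in the proofs. Let $Y_1$ be constant, so that $Y_1\prec_oY_2$. Let $X_1=(T_1,B,B')$ and $X_2=(T_2,D)$, where $T_1,T_2$ are bits and $B,B',D$ are strings of 10 bits. Let $Y_3=D$ if $T_2=1$. Let $Y_2=(B,B')$ if $T_1=T_2=0$, and $Y_2=B$ if $T_1=T_2=1$. In all other cases the output in question is a blank symbol.

Taking $U_1,U_2,T_1,T_2$ constant shows that $(0,20,0)$ and $(0,10,10)$ lie in $\mathcal{R}_{(1)}$. For any product distribution with $\theta=\Pr(T_2=1)$, a point of $\mathcal{R}_{(1),P}$ satisfies
\[
R_3\leq H(Y_3)\leq1+10\theta,\qquad R_2\leq H(Y_2)\leq2+\max\{20(1-\theta),10\theta\}.
\]
So $R_3=5$ forces $\theta\geq0.4$ and $R_2\leq14$. The midpoint $(0,15,5)$ is therefore not in $\mathcal{R}_{(1)}=\mathcal{R}_1$.

\end{document}
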